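\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\oX}{\overline{X}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}:}
\newcommand{\topic}[1]{\bigskip\noindent\emph{#1}.}
\begin{document}

\title{Edge set quantification on graphs of bounded clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Courcelle and Durand use fly-automata to count, in XP time for clique-width,
tuples of vertex sets satisfying properties that go beyond monadic
second-order logic. We extend their theorem to edge sets. The subgraph formed
by the chosen edges may be subject to any counting monadic second-order
property, provided it is \emph{nearly thin}: once a bounded number of vertices
are deleted, no two disjoint connected sets are joined by a large matching. In
particular, forests and subtrees can be counted in polynomial time on graphs
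of bounded clique-width. The condition is exact. For every class closed under
topological minors that violates it, quantifying over subgraphs from this
class is NP-hard on graphs of clique-width at most 8. For monadic second-order
specifications and terms with $k$ labels, the exponent of our algorithm is
$2^{O(k)}$, which is optimal under the exponential time hypothesis.
\end{abstract}

\section*{Introduction}

Problems described in monadic second-order (MS) logic with quantification over
vertex sets are fixed-parameter tractable for clique-width \cite{CMR}.
Courcelle and Durand \cite{CD} go further by means of \emph{fly-automata},
whose states are computed during the run and may contain counters. For graphs,
the XP case of their main result (Theorem 27 of \cite{CD}) gives the following.

\begin{quote}
\emph{Let a property $P(\oX)$ of vertex sets be decided by a deterministic
fly-automaton that runs in XP time and reaches, as $\oX$ varies, an XP-bounded
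number of states at each position. Then the tuples $\oX$ that satisfy $P$ can
be counted in XP time according to their cardinalities.}
\end{quote}

Edge sets are treated in \cite{CD} for tree-width only. Some restriction is
needed for clique-width, since MS logic with edge set quantification is
presumably intractable on cliques \cite{CMR}. Yet several problems that ask
for a set of edges, such as Hamiltonian cycle and edge dominating set, have XP
algorithms \cite{EGW,KR}. We determine which edge sets can be allowed.

\topic{Overview of the main definitions}
A graph is \emph{$b$-thin} if no two disjoint connected vertex sets are joined
by a matching of $b+1$ edges. It is \emph{nearly $b$-thin} if it becomes
$b$-thin after the deletion of at most $b$ vertices. Forests are 1-thin, cacti
are 2-thin, and disjoint unions of wheels are 3-thin. Long ladders are not thin.

A \emph{solution} in a graph $G$ consists of a tuple $\oX$ of vertex sets and
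a tuple $\oY$ of edge sets. The tuple $\oX$ must satisfy in $G$ a property $P$
as above. The spanning subgraph formed by $\oY$, coloured by $\oX$, must be
nearly $b$-thin and satisfy a sentence $\varphi$ of counting MS logic. The
input graph $G$ itself need not be sparse.

\topic{Our main results}
First, solutions can be counted in XP time according to the cardinalities of
all their components (Theorem 12). The statement displayed above is the case
without edge variables. As a consequence, forests and subtrees can be counted
in polynomial time on graphs of bounded clique-width (Corollary 14).

Second, thinness marks the exact limit. Let $\mathcal C$ be any class closed
under topological minors. Either all its graphs are nearly $b$-thin for some
$b$, or quantification over subgraphs in $\mathcal C$ is NP-hard on graphs of
clique-width at most 8 (Theorem 18).

Third, if $P$ is MS expressible and $G$ is given by a term $t$ with $k$
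labels, the computation takes time $f(k)\Vert t\Vert^{2^{O(k)}}$. The exponent
cannot be lowered to $2^{o(k)}$ under the exponential time hypothesis
(Theorem 20).

\topic{Our method}
A partial solution below a position of $t$ has many components, and each of
them may have to be completed in unboundedly many places. We keep no record of
these components. We record only the cuts that separate each of them from a
connected part of the rest of the solution. Thinness gives every such cut a
bounded description, which we call a \emph{token}. The tokens of all positions
are the edges of a forest, and the solution can be recovered from this forest.
Tokens can be counted by type. Acyclicity cannot be tested on these counts, so
we enforce it by cancellation.

\topic{Other tools}
Later meta-theorems add cardinality constraints to MS logic \cite{KKMT,DGH}.
They do not provide edge quantification for clique-width. Rao \cite{Rao}
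obtains XP algorithms for partitions of the vertex set into MS definable
parts. Edge problems have been solved one at a time, among them Hamiltonian
cycle \cite{EGW,BKK}, counting matchings \cite{MRAG}, counting paths
\cite{HU}, degree-constrained spanning trees \cite{BFGHS} and clique packing
\cite{BK}. Counting partial objects by type is the technique of \cite{EGW,KR}.

For counting forests, the best previous bound that we know of is
$\exp O(n^{1-\varepsilon})$, due to Gim\'enez, Hlin\v{e}n\'y and Noy
\cite{GHN}. Hellouin de Menibus and Uno \cite{HU} leave the counting of trees
and forests open, and suspect that it is \#P-complete for bounded clique-width.

Three ingredients of our proof come from elsewhere. Giving a tree the weight
``vertices minus edges'' is the idea behind the forest formula of
\cite{CJSSS}. The cancellation of cycles follows the combinatorial proofs of
the matrix-tree theorem \cite{Cha} and the exchange argument of \cite{GV}.
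Finally, Zou et al.\ \cite{Zou} count the graphs of bounded tree-width on a
given vertex set that satisfy an MS sentence, with no host graph. Our Lemma 6
is a variant of their theorem, which we prove directly.

\topic{Summary of article}
Section 1 gives definitions. Section 2 develops the counting tools. Section 3
proves the main theorem. Section 4 contains applications and lower bounds, and
Section 5 concludes. An appendix states the facts about MS logic that we use.

\section{Definitions}

\subsection{Graphs and clique-width}

We write $[k]=\{1,\dots,k\}$ and $[0,k]=\{0,\dots,k\}$. Graphs are finite and
simple. The input graph $G$, directed or undirected, is given by a term $t$ of
size $\Vert t\Vert$ that uses port labels in $[k]$. The operations are
disjoint union, relabelling, and the addition of all edges from one label to
another. The leaves of $t$ are the vertices of $G$ and possibly occurrences of
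the empty graph $\varnothing$. We let $V$ be the vertex set and $n=|V|\geq1$.

For a position $u$, let $V_u$ be the set of vertices below $u$, and let
$\pi_u(x)$ be the port label of $x\in V_u$ at $u$. Let $h_u$ be the
relabelling performed at $u$; it is the identity if $u$ is not a relabelling.
Vertices with the same label at $u$ are treated alike above $u$. Hence:

\begin{quote}
$(*)$ If $u$ has sons $u_1,u_2$, the edges of $G$ between $x\in V_{u_1}$ and
$x'\in V_{u_2}$ depend only on $u$, $\pi_{u_1}(x)$ and $\pi_{u_2}(x')$.
\end{quote}

A quantity is \emph{XP-bounded} if it is at most $f(k)\Vert t\Vert^{g(k)}$ for
computable $f$ and $g$. We call it \emph{tame} if one can take $g(k)=2^{O(k)}$.

A deterministic \emph{fly-automaton} $\mathcal A$ for $P(X_1,\dots,X_s)$ runs
bottom-up on $t$, reading at each vertex the sets $X_i$ to which it belongs.
Its transitions are given by an algorithm. It is an \emph{XP-FA} if its
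running time is XP-bounded. As in \cite{CD}, $ndeg_{pr(\mathcal A)}(t)$ is the
maximum over $u$ of the number of states reached at $u$ as $\oX$ varies. A
function is XP computable if and only if it is computed by an XP-FA
(Proposition 9 of \cite{CD}), so we are free to describe algorithms directly.

\subsection{Labelled graphs}

Let $\Sigma$ be a finite set of \emph{colours}, and $\Gamma$ a finite set of
\emph{edge labels} with an involution $\gamma\mapsto\gamma^*$. A
\emph{$(\Sigma,\Gamma)$-graph} is a $\Sigma$-coloured set with a map $\lambda$
from its ordered pairs to $\Gamma\cup\{0\}$, such that $\lambda(x,x)=0$ and
$\lambda(x',x)=\lambda(x,x')^*$, where $0^*=0$. Two vertices are adjacent if
their label is not $0$. Connectivity, minors and matchings refer to this
undirected adjacency.

Vertex sets $\oX=(X_1,\dots,X_s)$ and edge sets $\oY=(Y_1,\dots,Y_m)$ of $G$
define such a graph $H(\oX,\oY)$ on $V$. The colour of $x$ lists the sets
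$X_i$ containing $x$. The label of $(x,x')$ lists the edges between $x$ and
$x'$ in each $Y_i$, with their directions, and is $0$ if there are none. A
label is \emph{allowed} for $(x,x')$ if the edges that it lists belong to $G$.
A graph on $V$ is \emph{compatible} with $G$ if all its labels are allowed.

CMS denotes MS logic with predicates for cardinalities modulo fixed integers,
and CMS$_2$ its extension by edge set quantifiers. The \emph{$r$-type} of a
labelled graph is the set of CMS sentences that it satisfies, among those with
quantifier rank and moduli at most $r$. Facts (L1)--(L3) are stated in the
appendix.

\subsection{Thin graphs}

\head{Definition 1} Let $b\geq1$. A graph is \emph{$b$-thin} if, for any two
disjoint connected vertex sets $A$ and $B$, every matching between $A$ and $B$
has at most $b$ edges. It is \emph{nearly $b$-thin} if deleting at most $b$
vertices makes it $b$-thin. Both properties are MS expressible and closed
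under minors.

The \emph{classes of $A$ towards $B$} partition the vertices of $A$ that have
a neighbour in $B$. Two such vertices $x,x'$ are in the same class if
$\lambda(x,v)=\lambda(x',v)$ for all $v\in B$. A class is \emph{small} if it
has at most $b$ vertices.

\head{Lemma 2} Let $A,B$ be disjoint connected sets in a $b$-thin
$(\Sigma,\Gamma)$-graph. Then $A$ has at most $c:=b+(|\Gamma|+1)^b$ classes
towards $B$. If a class of $A$ and a class of $B$ are adjacent, then one of
them is small.

\head{Proof} By K\H{o}nig's theorem, the edges between $A$ and $B$ have a
vertex cover $W$ with $|W|\leq b$. The class of a vertex of $A-W$ is
determined by its labels towards $W\cap B$, which gives the bound. Two
adjacent classes are completely joined, so they contain a matching as large as
the smaller one. $\square$

\section{Weighted automata}

We count arithmetic operations on rationals. Every number that we compute is a
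signed sum of at most $2^T$ products of at most $T$ factors. These factors
come from a list of at most $T$ rationals of length at most $T$, where $T$ is
polynomial in the size of our tables. The lengths of the numbers are therefore
polynomial in $T$ as well.

\subsection{Weighted automata: definitions}

\head{Definition 3} A \emph{weighted automaton on $t$} has a finite set of
states at each position. A \emph{run} chooses one state at each position. At
an inner position, a rational weight is given for each choice of states at
this position and its sons. At a leaf, the weight depends on the state and, if
the leaf is a vertex, on its colour. Root states also have a final weight. The
\emph{value} on a colouring $\chi:V\to\Sigma$ is the sum, over all runs, of
the product of their weights.

\head{Lemma 4} Let two weighted automata on $t$ have values $\alpha(\chi)$ and
$\alpha'(\chi)$, and let rational numbers $\omega_x(\sigma)$ be given for
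$x\in V$ and $\sigma\in\Sigma$. Then
\[
\sum_\chi \alpha(\chi)\,\alpha'(\chi)\prod_{x\in V}\omega_x(\chi(x))
\]
is computable in time polynomial in the size of these data.

\head{Proof} Use pairs of states and multiply the weights. At a vertex $x$,
multiply also by $\omega_x(\sigma)$ and sum over $\sigma$. Then compute,
bottom-up, the total weight of the partial runs that reach each pair. $\square$

\subsection{Two counting lemmas}

The \emph{count vector} of a coloured set gives its number of elements of each
colour.

\head{Lemma 5} Let $U$ be a set of $\ell$ elements with $d$ possible colours.
Give each nonempty subset a weight $\omega(\nu)$ in a commutative ring,
depending only on its count vector $\nu$. The sum, over the partitions of $U$,
of the product of the weights of the parts is computable with
$(\ell+1)^{O(d)}$ operations.

\head{Proof} The sum depends only on the count vector $\mu$ of $U$; call it
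$Z(\mu)$. Then $Z(0)=1$. If $\mu_i>0$, choosing the part that contains a fixed
element of colour $i$ gives
\[
Z(\mu)=\sum_{\nu\leq\mu,\ \nu_i\geq1}\binom{\mu_i-1}{\nu_i-1}
\prod_{j\neq i}\binom{\mu_j}{\nu_j}\;\omega(\nu)\,Z(\mu-\nu).\qquad\square
\]

\head{Lemma 6} Fix $b$ and $\Gamma$. We are given a $\Sigma$-coloured set $U$
of $\ell\geq1$ elements, a CMS sentence $\psi$, and a rational weight for each
edge, depending only on its label and the colours of its ends. The weight of a
graph is the product of the weights of its edges. The total weight of the
connected $b$-thin $(\Sigma,\Gamma)$-graphs on $U$ that satisfy $\psi$ is
computable with $f(\Sigma,\psi)(\ell+1)^{O(|\Sigma|)}$ operations, for a
computable $f$.

\head{Proof} Let $c$ be as in Lemma 2. An \emph{anchored graph} is a connected
graph $S$ with a map $\kappa:V(S)\to[0,c]$ that is not identically $0$. Its
\emph{anchors} are the vertices where $\kappa\neq0$. Call it \emph{good} if
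the following holds for every set $R$, possibly empty, such that each
component of $S[R]$ contains an anchor: on each component of $S-R$, the pair
$(\kappa(x),\lambda(x,\cdot)|_R)$ takes at most $c$ nonzero values.

Goodness is MS expressible. Choose $r$ so that the $r$-type of $(S,\kappa)$
determines goodness, thinness and the truth of $\psi$. By Lemma 2, a connected
$b$-thin graph with a single anchor is good. So it suffices to compute the
total weight $W(\tau,\mu)$ of the good anchored graphs of $r$-type $\tau$ on a
fixed set, where the colours and the values of $\kappa$ are prescribed and
have count vector $\mu$. We use induction on the size of the set.

Let $v$ be the first anchor. A good anchored graph determines three things:
\begin{itemize}
\item[(i)] the labels $\lambda(x,v)$, and so the pairs
$\kappa^+(x):=(\kappa(x),\lambda(x,v))$ for $x\neq v$;
\item[(ii)] the partition of the other vertices into the components $S_i$ of
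$S-v$, each of which contains a neighbour of $v$ and has at most $c$ nonzero
values of $\kappa^+$;
\item[(iii)] an anchored graph on each $S_i$, obtained by numbering these
values in increasing order.
\end{itemize}
The graphs in (iii) are good. Indeed, if $R'$ is a set as in the definition
for $S_i$, then $R'\cup\{v\}$ is such a set for $S$. Each component of
$S_i-R'$ is a component of $S-(R'\cup\{v\})$, and the nonzero values on it
correspond one to one.

Conversely, any choice of (i), (ii) and good graphs in (iii) gives an anchored
graph, and distinct choices give distinct graphs. Its weight is the product of
the weights of the edges at $v$ and of the graphs in (iii). By (L1), its
$r$-type is determined by the colour of $v$, by $\kappa(v)$, and by the
$r$-type of $(S-v,\kappa^+)$. The latter is the product of the types of the
components, in the finite commutative monoid of $r$-types under disjoint
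union. We group the choices (i) by count vector, apply Lemma 5 in the algebra
of this monoid, and discard the types that are not good. Count vectors have at
most $|\Sigma|(c+1)(|\Gamma|+1)$ entries, which gives the bound. $\square$

\subsection{Acyclic histories}

\head{Definition 7} Let $\Delta$ be a finite set of \emph{token types} and let
$N\geq1$. A \emph{history} on $t$ consists of the following data.
\begin{itemize}
\item Each position $u$ has \emph{tokens} $(u,1),\dots,(u,\ell_u)$, with
$\ell_u\leq N$, each given a type in $\Delta$. The root and the occurrences of
$\varnothing$ have no token.
\item At each inner position $u$, the tokens of $u$ and of its sons are
partitioned into nonempty sets called \emph{events}. Each vertex $x$ has a
single \emph{leaf event}, formed by all the tokens of $x$; it may be empty.
\end{itemize}
In an event at $u$, the tokens of the sons are \emph{inputs} and those of $u$
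are \emph{outputs}. Every token is an output of its \emph{lower} event and an
input of its \emph{upper} event. Thus the tokens are the edges of a multigraph
on the events. The history is \emph{acyclic} if this multigraph is a forest.

The \emph{profile} of an event consists of its position, the number of its
tokens of each type at each position and, for a leaf event, the colour of the
vertex. Let $\omega(e)$ be a rational number depending only on the profile of
$e$. The \emph{weight} of a history is
$\prod_u(\ell_u!)^{-1}\prod_e\omega(e)$.

\head{Proposition 8} From the table of $\omega$, one can construct a weighted
automaton on $t$ whose value on $\chi$ is the total weight of the acyclic
histories. This takes
$f(|\Delta|)\,|\Sigma|\,\Vert t\Vert\,(N+1)^{O(|\Delta|)}$ operations, for a
computable $f$.

\head{Proof} \emph{Step 1: replacing acyclicity by signs.} In a
\emph{decoration} of a history, each event selects at most one of its tokens,
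and each token is selected by at least one of its two events. A token selected
once is directed away from the event that selects it. In addition, some of the
directed cycles are \emph{marked}; these cycles are necessarily disjoint. The
\emph{sign} of the decoration has a factor $-1$ for each token selected twice
and for each marked cycle.

The sum of the signs is a product over the components of the multigraph.
Consider a component with $a$ events.
\begin{itemize}
\item If it has more than $a$ tokens, it has no decoration.
\item If it has $a$ tokens, its unique cycle is directed in one of two ways,
and the other tokens point towards it. Marking this cycle or not gives
opposite signs, so the sum is $0$.
\item If it is a tree, then either one event selects nothing or one token is
selected twice. This event or token determines the decoration, so the sum is
$a-(a-1)=1$.
\end{itemize}
The required total is therefore the signed total weight of all decorated
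histories.

The \emph{decorated type} of a token gives its type, which of its two events
select it, and whether it lies on a marked cycle. There are $5|\Delta|$
decorated types. An assignment of decorated types is a decoration if and only
if every event is \emph{admissible}: it selects at most one token, and it has
either no marked token or exactly two, one of which it selects.

\emph{Step 2: bounding the number of marked tokens.} Suppose that two marked
tokens at the same position have the same decorated type. Take the first such
pair in a fixed order. By admissibility, their upper events are distinct.
Exchange the two tokens between these events. This preserves all profiles and
admissibility. It composes the successor permutation of the marked tokens with
a transposition, so it changes the parity of the number of marked cycles.
Decorated types are unchanged, so the operation is an involution. These
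histories therefore cancel. We may assume that the marked tokens at each
position have distinct decorated types.

\emph{Step 3: the automaton.} The state at $u$ has two components. The first
is the count vector $\mu_u$ of the decorated types of the tokens of $u$. The
second is the pairing of the marked tokens of $u$ given by the marked paths
through events at or below $u$. We name a marked token by its decorated type,
so there are at most $f(|\Delta|)(N+1)^{5|\Delta|}$ states.

There are $\ell_u!/\prod_\delta\mu_u(\delta)!$ assignments of decorated types
with count vector $\mu_u$, and by symmetry they contribute equally. So we fix
one and replace $1/\ell_u!$ by $1/\prod_\delta\mu_u(\delta)!$. The weight of a
transition at $u$ is the product of this factor, of the signs of the tokens of
$u$ selected twice, and of a sum. The sum ranges over the partitions into
admissible events that produce the required pairing at $u$. Each partition
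contributes $\prod_e\omega(e)$, with a factor $-1$ for each marked cycle that
it closes. Every marked cycle is thus counted once, at its highest position.

To compute this sum, enumerate the ways of grouping the marked tokens of $u$
and its sons into the pairs that share an event. Their number depends only on
$|\Delta|$. With the states of the sons, a grouping determines the pairing at
$u$ and the number of cycles closed. For each grouping, apply Lemma 5. The
colour of a token is its position and decorated type, and an event gets weight
$0$ if it is not admissible or does not respect the grouping.

At a vertex there is only one event to consider. At the root and at
occurrences of $\varnothing$, we keep only the state without tokens. The final
weight is $1$. $\square$

\section{Automata for edge sets}

We fix $b$, $\Sigma$, and the set $\Gamma$ of labels describing $m$ edge sets.
We let $c$ be as in Lemma 2, and fix $r>b$ large enough for the $r$-type of a
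graph to determine whether it is $b$-thin. For $\chi:V\to\Sigma$, let
$\mathcal H(\chi)$ be the set of $b$-thin $(\Sigma,\Gamma)$-graphs on $V$ that
have colouring $\chi$ and are compatible with $G$.

\subsection{Token types and patterns}

\head{Definitions 9} (a) A \emph{side} is a connected $(\Sigma,\Gamma)$-graph
with between $1$ and $c$ disjoint, nonempty, numbered sets of vertices, called
its \emph{classes}. Its $r$-type treats the classes as unary predicates. As
$r>b$, this type determines which classes are small, and their sizes.

(b) A \emph{token type} consists of:
\begin{itemize}
\item the $r$-types of two sides, called \emph{near} and \emph{far};
\item a matrix over $\Gamma\cup\{0\}$, indexed by the near and the far
classes, whose rows are nonzero and distinct, and whose columns are nonzero
and distinct;
\item a \emph{port set}, included in $[k]$, for each near class.
\end{itemize}
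To \emph{join} the two sides, we give each pair of vertices from a near class
and a far class the label prescribed by the matrix. By (L1), the token type
determines the $r$-type of the resulting graph. We require this graph to be
$b$-thin. The set $\Delta$ of token types has size $2^{O(k)}$.

(c) Let $e$ be an event at $u$. The \emph{outer} side of a token of $e$ is its
near side if it is an input, and its far side if it is an output. Its other
side is \emph{inner}. The \emph{parts} of $e$ are its tokens. The leaf event
of $x$ has one more part, which is not a token but is treated as an input. Its
outer side is the vertex $x$ with colour $\chi(x)$, forming one class with
port set $\{\pi_x(x)\}$.

A \emph{pattern} for $e$ is a labelled graph $K$ on the parts of $e$. The
label of an edge $(j,j')$ is a nonzero matrix over $\Gamma\cup\{0\}$, indexed
by the classes of the outer sides of $j$ and $j'$. Reversing the edge
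transposes the matrix and applies $*$ to its entries. Padding with zeros to
size $c\times c$ gives a fixed set of labels. Given sides $S_j$ of the outer
types, we let $K[S]$ be their disjoint union, joined according to these
matrices.

(d) The pattern is \emph{valid} if it satisfies the following conditions.
\begin{itemize}
\item[(V1)] $K$ is connected and $b$-thin. For every token $j$, the graph
$K-j$ is nonempty and connected.
\item[(V2)] The inputs induce a nonempty connected subgraph. Two outputs are
never adjacent, and neither are two inputs from the same son.
\item[(V3)] If $K$ puts a label $\gamma$ between two classes of inputs from
different sons, then $\gamma$ is allowed, in the sense of $(*)$, for all pairs
of port labels from their port sets.
\item[(V4)] Let $j$ be a token. Each vertex of $K[S]-S_j$ has a vector of
labels towards the classes of $S_j$. The nonzero vectors that occur are
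exactly those that the matrix of $j$ assigns to the inner classes of $j$. They
thereby define numbered classes in $K[S]-S_j$. The resulting side has the
inner $r$-type of $j$.
\item[(V5)] Let $j$ be an output. By (V2), each class obtained for $j$ in (V4)
is a union of classes of inputs. Its port set in the type of $j$ is the image
under $h_u$ of the union of their port sets.
\end{itemize}

By (L1), applied to one side at a time, validity and the $r$-type of $K[S]$ do
not depend on the choice of the sides $S_j$. Fix one representative for each
type. Colour each part by its type and by the position from which it comes.
Then, by (L2), ``$K$ is valid and $K[S]$ has $r$-type $\tau$'' is a CMS
property of $K$.

\subsection{Histories of thin graphs}

Let $H\in\mathcal H(\chi)$. A \emph{piece} at $u$ is a component $A$ of
$H[V_u]$. If $C$ is the component of $H$ containing $A$, the \emph{flaps} of
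$A$ are the components of $C-A$. A \emph{token of $H$ at $u$} is a pair
$(A,Q)$ formed by a piece and one of its flaps. Its near side is $C-Q$ and its
far side is $Q$. Both are connected, and we equip each with its classes
towards the other. The near classes lie in $A$, and their port sets are their
images under $\pi_u$. By Lemma 2, any numbering of the classes gives the token
a type in $\Delta$.

The token $(A,Q)$ is determined by any edge between $A$ and $Q$, because such
an edge has only one end in $V_u$. So there are at most $N:=n^2$ tokens at
$u$. A \emph{numbering} of $H$ numbers the tokens at each position, and the
classes of both sides of each token.

\head{Proposition 10} The numbered graphs of $\mathcal H(\chi)$ are in
bijection with the acyclic histories in which each event $e$ carries a valid
pattern $K_e$. The trees of the history correspond to the components of $H$.
For each event $e$, the outer sides of its parts partition the corresponding
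component, and this component is $K_e[S]$.

\head{Proof} \emph{From a graph to a history.} We use the tokens of $H$. The
pattern at a vertex $x$ is the star that joins $x$ to its flaps, with the
matrices read in $H$. It is clearly valid.

Let $A$ be a piece at an inner position $u$, contained in a component $C$. The
pieces $A_1,\dots,A_l$ at the sons of $u$ that lie in $A$ partition $A$.
Contract in $C$ each $A_i$ and each flap of $A$ to a vertex, and call the
resulting simple graph $D_A$. A \emph{block} is a maximal connected subgraph
with at least one edge and no cut vertex.

The blocks containing $A_i$ correspond to the components of $D_A-A_i$, hence
to the flaps of $A_i$. A flap of $A$ is not a cut vertex of $D_A$, so it lies
in exactly one block. This assigns every token of $A,A_1,\dots,A_l$ to a
block, and the tokens assigned to a block $B$ correspond to its vertices. We
make them an event.

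The outer sides of these tokens are the components of $D_A-E(B)$, with the
contractions undone. So they partition $C$. The labels between two of them
depend only on the classes, and this makes $B$ a pattern with $B[S]=C$.

Condition (V1) holds because $B$ is a block and a minor of $H$. Distinct flaps
of $A$ are nonadjacent, and so are distinct pieces at the same son. Moreover,
the vertices $A_i$ induce a connected subgraph of $D_A$, whose intersection
with a block is connected. This gives (V2). Condition (V3) follows from
compatibility with $G$, and (V4) and (V5) from the definition of the types.

By induction, the events at or below $u$ form a forest with one tree for each
piece at $u$. Indeed, the trees of $A_1,\dots,A_l$ are linked by the new
events in the way that $A_1,\dots,A_l$ are linked by the blocks of $D_A$, and
the incidence graph of vertices and blocks is a tree. So the history is
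acyclic.

\emph{From a history to a graph.} Take an acyclic history with valid patterns.
For a token $j$ of an event $e$, delete $j$ from its tree and consider the
subtree containing $e$. By induction on its size, we define a side $S(j,e)$ on
the vertices whose leaf events lie in it. For each other token $j'$ of $e$,
with other event $e'$, use $S(j',e')$ as outer side. Let $S(j,e)$ be the side
that (V4) then defines for $j$. This definition does not involve the outer
side of $j$, and by (V4) the result has the required type.

With these outer sides, $K_e[S]$ is, for each token $j$ of $e$, the join of
the two sides of $j$. Hence all events of a tree yield the same connected
$b$-thin graph. Let $H$ be the disjoint union of these graphs. It has vertex
set $V$ and colouring $\chi$.

Let $\mathcal T$ be a tree of the forest formed by the events at or below $u$,
and let $A$ be the set of vertices whose leaf events lie in $\mathcal T$. It
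is nonempty, because every event has an input. By induction and (V5), the near
classes of a token of $u$ whose lower event is in $\mathcal T$ lie in $A$, and
their port sets are their images under $\pi_u$.

Now let $xx'$ be an edge of $H$, and consider the path between the leaf events
of $x$ and $x'$. Two consecutive tokens of this path are adjacent in the
pattern of their common event. By (V2) they are not both outputs. Hence:

\begin{quote}
$(**)$ The path ascends from $x$, turns at an event through two inputs from
different sons, and descends to $x'$.
\end{quote}
By (V3), the label of $(x,x')$ is allowed. So $H\in\mathcal H(\chi)$.

We check that the history is the one associated with $H$. By $(**)$, no edge
joins $A$ to $V_u-A$. The set $A$ is connected, by induction on $u$. Indeed,
$\mathcal T$ is obtained by linking trees of the sons through events at $u$,
the inputs of each such event induce a connected graph, and two adjacent
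inputs give an edge between the vertex sets of their trees. So $A$ is a piece.

Consider the tokens of $u$ whose lower events are in $\mathcal T$. Their far
sides are connected, and they partition the rest of the component of $A$. They
are pairwise nonadjacent by $(**)$, since a path from one to another descends
and then ascends. So they are the flaps of $A$. The tokens of the history are
therefore exactly those of $H$, with their types, and they define a numbering
of $H$.

Finally, let $u$ be an inner position. The patterns of the events of
$\mathcal T$ at $u$ are subgraphs of $D_A$, and by $(**)$ they cover its
edges. They have no cut vertex, by (V1). Their incidence graph with the
vertices of $D_A$ is a tree, because $\mathcal T$ is one. Hence they are the
blocks of $D_A$.

Conversely, if we start from a numbered graph, the induction defining $S(j,e)$
recovers its sides and their numbered classes. The two constructions are thus
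inverse to each other. $\square$

\bigskip
Give a positive integer weight $z_\gamma=z_{\gamma^*}$ to each edge label, and
a positive integer weight $y_\tau$ to each $r$-type, all of polynomial length.
Let $w(H)$ be the product of the weights $z_\gamma$ of the edges of $H$ and of
the weights $y_\tau$ of its components.

\head{Proposition 11} One can construct in tame time a weighted automaton on
$t$ whose value on $\chi$ is $\sum_{H\in\mathcal H(\chi)}w(H)$.

\head{Proof} The \emph{weight of a pattern} $K$ is $y_\tau$, where $\tau$ is
the $r$-type of $K[S]$, times the weights of those edges of $K[S]$ that join
small classes of two different parts.

Consider a token with $p$ near classes and $q$ far classes, whose sides join
into a graph of $r$-type $\tau$. Let $\zeta$ be the product of the weights of
the edges that join a small near class to a small far class. The \emph{weight
of the token} is $1/(p!\,q!\,y_\tau\,\zeta)$.

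Let $\omega(e)$ be the total weight of the valid patterns for $e$, multiplied
by the weights of the outputs of $e$. It depends only on the profile of $e$.
Apart from $y_\tau$, the weight of a pattern is a product over its edges, as
required in Lemma 6. That lemma, with $2^{O(k)}$ colours and a fixed set of
edge labels, computes the table of $\omega$ in tame time. We then apply
Proposition 8.

It remains to show that the histories associated with $H$ by Proposition 10
have total weight $w(H)$. The factors $1/\ell_u!$ and $1/(p!\,q!)$ cancel the
number of numberings. A tree has one more event than tokens, so each component
contributes its factor $y_\tau$ exactly once.

Consider an edge $xx'$, and the path $e_0,j_1,e_1,\dots,j_l,e_l$ from the leaf
event of $x$ to that of $x'$. Only the events and tokens of this path can
count the edge. Let $g_i$ and $g'_i$ be the sizes of the classes of $x$ and
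$x'$ at $j_i$, and put $g_0=g'_{l+1}=1$. The event $e_i$ counts the edge if
$g_i,g'_{i+1}\leq b$. The token $j_i$ counts it, with exponent $-1$, if
$g_i,g'_i\leq b$.

As $i$ increases, the side of $x$ grows and the opposite side shrinks, so the
class of $x$ can only grow. Thus $1=g_1\leq\dots\leq g_l$, and symmetrically
$g'_1\geq\dots\geq g'_l=1$. Let $\alpha$ be the last index in $[l]$ with
$g_\alpha\leq b$, and $\beta$ the first with $g'_\beta\leq b$. Lemma 2 gives
$\beta\leq\alpha+1$. The edge is counted by the $\alpha-\beta+2$ events
$e_{\beta-1},\dots,e_\alpha$, and by the $\alpha-\beta+1$ tokens
$j_\beta,\dots,j_\alpha$. Its weight therefore appears exactly once. $\square$

\subsection{Parameterized complexity}

The \emph{multispectrum} of a set of tuples $(\oX,\oY)$ gives, for each vector
of integers, the number of these tuples for which
$(|X_1|,\dots,|X_s|,|Y_1|,\dots,|Y_m|)$ equals this vector.

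\head{Theorem 12} Let $P(\oX)$ be decided by a deterministic XP-FA
$\mathcal A$ such that $ndeg_{pr(\mathcal A)}$ is XP-bounded. Let $\varphi$ be
a CMS$_2$ sentence and let $b\geq1$. Call $(\oX,\oY)$ a \emph{solution} if
$\oX$ satisfies $P$ in $G$, and $H(\oX,\oY)$ is nearly $b$-thin and satisfies
$\varphi$.

(1) The multispectrum of the set of solutions is XP-FA computable.

(2) If $P$ is CMS expressible, it is computable in time
$f(k)\Vert t\Vert^{2^{O(k)}}$.

\head{Proof} Nearly $b$-thin graphs exclude a fixed minor. By (L3), we may
assume that $\varphi$ is a CMS sentence.

Order $V$ linearly. For a nearly $b$-thin graph $H$ on $V$, let $Z(H)$ be the
first set whose deletion makes $H$ $b$-thin, where sets are ordered by
cardinality and then lexicographically. We treat separately each of the
$O(n^b)$ sets $Z=\{v_1<\dots<v_l\}$ with $l\leq b$, and count the solutions
with $Z(H)=Z$.

Encode $H$ by the graph $H'$ obtained by deleting the edges that meet $Z$ and
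enlarging the colours. The new colour of $x$ records its old colour and, for
each $i\in[l]$:
\begin{itemize}
\item whether $x<v_i$, $x=v_i$ or $x>v_i$;
\item the label $\lambda(v_i,x)$ if $x\notin\{v_1,\dots,v_i\}$, and $0$
otherwise.
\end{itemize}
Each deleted edge is recorded at exactly one vertex. Call a new colour
\emph{legal} for $x$ if its comparisons are correct, its labels are allowed,
and it has $0$ where prescribed.

Another set $Z'$ of size $l$ precedes $Z$ if and only if there is
$x\in Z'-Z$ such that all $v_i<x$ belong to $Z'$. This can be read from the
colours. Hence there is a CMS sentence $\varphi_l$, independent of $Z$, which
says of a legally coloured graph $H'$ that the $v_i$ are isolated, and that
the encoded graph $H$ satisfies $\varphi$ and $Z(H)=Z$. It implies that $H'$
is $b$-thin. We apply Proposition 11 with the enlarged colours, and with $r$
large enough for the $r$-type to determine $\varphi_l$.

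Introduce variables $\xi_1,\dots,\xi_s$ and $\eta_1,\dots,\eta_m$. Let
$z_\gamma$ be the monomial with one factor $\eta_i$ for each edge of $Y_i$
listed by $\gamma$. If $\sigma$ is not legal for $x$, let
$\omega_x(\sigma)=0$. Otherwise, let $\omega_x(\sigma)$ be the product of the
$\xi_i$ such that $\sigma$ puts $x$ in $X_i$, and of the $z_\gamma$ for the
nonzero labels recorded by $\sigma$. Let $\alpha(\chi)$ be $1$ if the tuple
$\oX$ given by $\chi$ satisfies $P$, and $0$ otherwise. Consider
\[
\Psi_Z=\sum_\chi\ \alpha(\chi)\prod_{x\in V}\omega_x(\chi(x))
\sum_{H'\in\mathcal H(\chi)}w(H').
\]

The states that $\mathcal A$ reaches at each position, and the transitions
between them, can be listed bottom-up in XP time. Since $\mathcal A$ is
deterministic, they form a weighted automaton with weights $0$ and $1$ and
with value $\alpha(\chi)$. Proposition 11 and Lemma 4 thus evaluate $\Psi_Z$
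at positive integer points.

The polynomial $\Psi_Z$ has a fixed number of variables
$\xi_i,\eta_i,y_\tau$, and degree at most $n^2$ in each. We recover it by
interpolation. The exponents of the $y_\tau$ give the number of components of
$H'$ of each type. By (L1), they determine whether $H'$ satisfies $\varphi_l$.
We keep the monomials for which it does, set $y_\tau=1$, and sum over $Z$. The
coefficients of the result form the multispectrum. This proves (1).

If $P$ is CMS expressible, we can choose $\mathcal A$ with a number of states
depending only on $k$ (Theorem 29 of \cite{CD} and its proof). All steps then
take tame time, which proves (2). $\square$

\head{Remark 13} The multispectrum gives the spectrum, the number of
solutions, and the optimum of any linear function of the cardinalities. It
also decides whether some solution meets a given polynomial-time condition on
these cardinalities. For $m=0$ and $\varphi$ true, we recover the XP statement
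on multispectra of Theorem 27 of \cite{CD} for graphs.

\section{Application to graphs}

In this section, graphs are undirected.

\subsection{Counting subgraphs}

\head{Corollary 14} The following numbers are computable in time
$f(k)\Vert t\Vert^{2^{O(k)}}$: the number of forests of $G$ with a given
number of edges, the number of its subtrees with a given number of vertices,
and the number of its spanning trees that have a fixed CMS$_2$ property. So is
the specialization $T_G(x,1)$ of the Tutte polynomial.

\head{Proof} Forests are 1-thin, and being a forest or a tree is MS
expressible. For subtrees, we let $X_1$ be the vertex set of the tree. For
$T_G(x,1)$, we sum $(x-1)^{\rho-|Y|}$ over the edge sets $Y$ of forests, where
$\rho$ is the size of a maximal forest. $\square$

\head{Examples 15} (a) Hamiltonian cycles are 2-thin, and Theorem 12 counts
them. To count maximal matchings, let $\varphi$ say that $Y_1$ is a matching
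with vertex set $X_1$, and let $P$ say that $V-X_1$ is stable. A smallest
maximal matching is a minimum edge dominating set. The dedicated algorithms
for these problems have better exponents.

(b) Any two edges between two disjoint connected sets lie on a common cycle.
So a graph is $b$-thin if its blocks are. We can therefore count spanning
cacti and, more generally, subgraphs with a fixed CMS$_2$ property whose
blocks are cycles, wheels, graphs $K_{3,i}$ or graphs of bounded size.

(c) The property $P$ need not be MS expressible. With the automaton for
regularity from Section 4.3 of \cite{CD}, we can count in XP time the pairs
$(X,Y)$ such that $G[X]$ is regular, $Y$ is a spanning cactus of $G-X$, and
$|X|=|Y|$.

\subsection{Intractability facts}

A \emph{gadget} of size $i$ has a \emph{head} and $i$ \emph{terminals},
numbered from $1$ to $i$. In a \emph{star gadget}, the head is adjacent to
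every terminal. A \emph{path gadget} is a path that starts at the head and
visits the terminals in order. Take a left and a right gadget of size $i$, and
join the terminals that have the same number. We obtain $\Theta_i$ from two
stars, $\Phi_i$ from a star and a path, and $\Lambda_i$ from two paths. These
graphs are not $(i-1)$-thin.

\head{Lemma 16} For every $i$ there is $b$ such that every graph that is not
$b$-thin contains a subdivision of $\Theta_i$, $\Phi_i$ or $\Lambda_i$.

\head{Proof} We use the finite form of the star--comb lemma (see \cite{Die}).
A connected graph with sufficiently many distinguished vertices contains one
of two subgraphs: a subdivided star with $p$ distinguished leaves, or a
\emph{comb}, that is, a path from which $p$ disjoint and possibly trivial
paths lead to distinguished vertices.

To see this, take a minimal tree containing the distinguished vertices. Its
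leaves are distinguished, so a vertex of degree at least $p$ gives a star.
Otherwise, suppress the undistinguished vertices of degree 2. The resulting
tree is large and has degree less than $p$, so it has a path with $p$ inner
vertices. Each of them is distinguished or has a further branch leading to a
leaf. This gives a comb.

Now let a large matching join disjoint connected sets $A$ and $B$. Apply the
above in $A$ to the ends of the matching, and then in $B$ to the partners of
the vertices obtained. If we get two combs, the Erd\H{o}s--Szekeres theorem
provides $i+1$ matched pairs that occur in the same order along both, after
reversing one comb if necessary. In each case, we have the required
subdivision. In a comb, the first attachment point serves as the head.
$\square$

\head{Lemma 17} Let $\mathcal C$ be a class closed under topological minors.
Exactly one of the following holds.

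(1) For some $b$, all graphs of $\mathcal C$ are nearly $b$-thin.

(2) For some $O\in\{\Theta,\Phi,\Lambda\}$, the class $\mathcal C$ contains
all disjoint unions of graphs $O_i$ and isolated vertices.

\head{Proof} Let $iO_i$ be the union of $i$ disjoint copies of $O_i$. The
graph $(b+1)O_{b+1}$ is not nearly $b$-thin, so (1) and (2) exclude each other.

Suppose that (2) fails. Every union as in (2) is a subgraph of $iO_i$ for all
large $i$. So, for some $i$, none of $i\Theta_i$, $i\Phi_i$, $i\Lambda_i$
belongs to $\mathcal C$. The last of these graphs has maximum degree at most
3, so it is also excluded as a minor. It is planar, so the graphs of
$\mathcal C$ have tree-decompositions with bags of size at most a constant $w$
\cite{RS}.

We conclude by the Erd\H{o}s--P\'osa argument of \cite{RS}. Take $b$ from
Lemma 16 and let $H\in\mathcal C$. Each connected subgraph of $H$ that is not
$b$-thin occupies a subtree of the decomposition. No $3i$ of these subtrees
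are pairwise disjoint, since otherwise $H$ would contain a subdivision of one
of the three excluded graphs. For subtrees of a tree, the maximum number of
disjoint members equals the minimum number of nodes meeting all members. So we
can delete at most $3iw$ vertices and leave a $b$-thin graph. $\square$

\head{Theorem 18} Let $\mathcal C$ be a class closed under topological minors.
Say that $\varphi$ \emph{ranges over} $\mathcal C$ if the underlying graphs of
all its models belong to $\mathcal C$. Consider the tuples $(\oX,\oY)$ such
that $\oX$ satisfies $P$ and $H(\oX,\oY)$ satisfies $\varphi$.

(1) If all graphs of $\mathcal C$ are nearly $b$-thin for some $b$, the
multispectrum of these tuples is XP computable for every $P$ as in Theorem 12
and every CMS$_2$ sentence $\varphi$ that ranges over $\mathcal C$.

(2) Otherwise, there are an MS property $P$ and an MS sentence $\varphi$
ranging over $\mathcal C$ for which the existence of such a tuple is
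NP-complete on terms with 8 port labels.

\head{Proof} Part (1) follows from Theorem 12. For (2), take $O$ from
Lemma 17. We use four vertex variables and one edge variable. The sentence
$\varphi$ says that every component is of one of two kinds:
\begin{itemize}
\item an isolated vertex outside $X_1\cup\dots\cup X_4$;
\item a copy of some $O_i$ whose left head, left terminals, right head and
right terminals are its vertices in $X_1$, $X_2$, $X_3$ and $X_4$ respectively.
\end{itemize}
This is MS expressible. For two paths, one says that the matching, together
with the pair of heads, is an isomorphism between them. The sentence ranges
over $\mathcal C$, and the problem is clearly in NP.

We reduce from exact cover by 3-sets \cite{GJ}. Consider a family of triples
from $[3q]$. For each triple $\{a,a',a''\}$, create left gadgets of sizes
$a,a',a''$ and a \emph{link} vertex adjacent to their heads. For each
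$a\in[3q]$, create a right gadget of size $a$. Join every left terminal to
every right terminal.

There are five roles: left head, left terminal, link, right head and right
terminal. We make them first-order definable by attaching $i+1$ pendant
vertices to each vertex that has the $i$-th role. The graph can be built with
one label for each role, two temporary labels for extending paths, and one
label for pendant vertices.

The property $P$ says that $X_3$ and $X_4$ consist of all right heads and all
right terminals, and that $X_1$ and $X_2$ consist of the heads and terminals
of the left gadgets of some set of triples. This is MS expressible, because
the triples correspond to the components of the graph induced by the first
three roles.

An exact cover gives a solution: match each chosen left gadget with the right
gadget of the same size. Conversely, take a solution. In a copy of $O_i$, the
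left gadget is connected, so it lies in one left gadget of $G$ and contains
its head. Every chosen terminal belongs to some copy, and each gadget of $G$
has only one head. Hence the chosen left gadgets are used whole, and the same
holds on the right. The copies thus define a size-preserving bijection between
the chosen left gadgets and all right gadgets. So the chosen triples form an
exact cover. $\square$

\head{Remark 19} In Theorem 12, the sentence $\varphi$ does not see the edges
of $G$ outside $\oY$. This is necessary even when $\oY$ is a single matching.
Otherwise, we could quantify over the matching between terminals alone, and
read the gadget edges in $G$.

\bigskip
The next bound has the same form as the one proved for the chromatic number in
\cite{FGLSZ}. Here too, sets of labels act as counters.

\head{Theorem 20} There are an MS property $P$ and an MS sentence $\varphi$,
all of whose models are 3-thin, such that the existence of a solution cannot
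be decided in time $f(k)\Vert t\Vert^{2^{o(k)}}$ unless the exponential time
hypothesis fails.

\head{Proof} Consider a 3-CNF formula whose numbers of variables and clauses
add up to $D$. The textbook reduction to subset sum (\cite{CLRS}, Section
34.5.5) gives at most $2D$ numbers and a target, each with $D$ decimal digits,
such that no subset sum produces a carry. By the sparsification lemma
\cite{IPZ}, the hypothesis excludes time $O(2^{\varepsilon D})$ for some
$\varepsilon>0$.

Fix $p$ and let $d=2^p$. Cut the digits into $d$ groups of length at most
$\lceil D/d\rceil$. Each number $a$ becomes a vector $(a[1],\dots,a[d])$, and
we ask for a subset of these vectors whose sum is the target vector $a_0$. Let
$L_1,\dots,L_d$ be the subsets of $[2p]$ that contain exactly one of $2j-1$
and $2j$ for each $j\in[p]$.

For each given number $a$ and each $i\in[d]$, create $a[i]$ path gadgets of
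size $p$ whose terminals carry the labels of $L_i$. Join the heads of all
gadgets of $a$ to a link vertex. For each $i$, create $a_0[i]$ \emph{apex}
vertices, adjacent to all terminals whose label is in $L_i$. Make the roles
definable by pendant vertices, as before. This graph has a term with
$k=2p+O(1)$ labels and, for fixed $p$, of size $O(D\cdot10^{D/d})$.

The property $P$ says that $X_1$ and $X_2$ consist of the heads and terminals
of the gadgets of some set of numbers, and that $X_3$ consists of all apexes.
The sentence $\varphi$ says that every component is either an isolated vertex
outside these sets, or a path gadget, with head in $X_1$ and terminals in
$X_2$, together with one vertex of $X_3$ adjacent to all its terminals.
Neither depends on $p$. The models are 3-thin: of two disjoint connected sets
in a component, one avoids the apex and is a subpath, so at most two edges
between them avoid the apex.

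As in Theorem 18, gadgets are used whole. An apex for $L_i$ is adjacent to all
terminals of a gadget for $L_{i'}$ only if $i=i'$. So a solution exists if and
only if some subset of the vectors has sum $a_0$.

An algorithm with exponent $g(k)=2^{o(k)}$ would decide this, for fixed $p$,
in time $10^{Dg(k)/2^p}D^{O(1)}$. Since $g(2p+O(1))/2^p$ tends to $0$, a large
$p$ contradicts the hypothesis. $\square$

\subsection{Summary of results}

Table 1 classifies edge set quantification over a class $\mathcal C$ closed
under topological minors, with clique-width as parameter.

\begin{center}
\begin{tabular}{|l|l|l|}\hline
Graphs of $\mathcal C$ & Complexity & Proof\\\hline\hline
nearly $b$-thin for some $b$ & counting is XP & Theorem 12(1)\\\hline
the same, with $P$ in CMS & exponent $2^{O(k)}$ & Theorem 12(2)\\\hline
all 3-thin graphs & no exponent $2^{o(k)}$ (ETH) & Theorem 20\\\hline
nearly $b$-thin for no $b$ & NP-hard for $k=8$ & Theorem 18(2)\\\hline
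\end{tabular}

\medskip
Table 1: Edge set quantification.
\end{center}

\section{Conclusion}

The XP theorem of \cite{CD} extends to edge sets that form nearly thin graphs.
Unless $\mathrm P=\mathrm{NP}$, it extends to no other class closed under
topological minors. Theorem 20 shows that its FPT counterpart does not extend
under the exponential time hypothesis, even to thin graphs.

\topic{Classes and formulas}
Theorem 18 classifies classes of subgraphs. It does not classify individual
sentences, and a particular sentence ranging over a hard class may define an
easy problem. We have also not treated classes that are closed under subgraphs
only.

\topic{Practical algorithms}
Our automata use logical types and have very large constants. We have not
implemented them. Direct constructions, like those that \cite{CD} gives for
regularity and connected components, should do better on particular problems.
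Can forests be counted in time $f(k)\Vert t\Vert^{O(k)}$?

\section*{Appendix}

\subsection*{Monadic second-order logic}

A $(\Sigma,\Gamma)$-graph is viewed as a structure with one unary relation for
each colour and one binary relation for each edge label. We use three standard
facts.

\bigskip\noindent(L1) \emph{Composition} (\cite{Mak}; \cite{CE}, Chapter 5).
There are finitely many $r$-types over a finite relational signature. The
$r$-type of a disjoint union is determined by those of its operands. The
$r$-type of a structure whose relations are redefined by quantifier-free
formulas is determined by its former $r$-type. These operations on types are
computable. Joining two sides according to a matrix is a combination of such
operations.

\bigskip\noindent(L2) \emph{Backwards translation} (\cite{CE}, Theorem 7.10).
Suppose that a structure is defined by MS formulas inside a fixed number of
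copies of a structure $K$, possibly with a distinguished element of $K$ as
parameter. Then each of its CMS properties translates effectively into a CMS
property of $K$ and of this parameter. In Section 3.1, the structures are
$K[S]$ and $K[S]-S_j$, with fixed representatives as sides.

\bigskip\noindent(L3) \emph{Sparseness} (\cite{Cou}; \cite{CE}, Section 9.4).
On simple labelled graphs all of whose subgraphs have average degree at most a
fixed constant, every CMS$_2$ sentence is equivalent to a CMS sentence. This
applies to every class that excludes a minor.

\end{document}
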